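\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

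\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Spinors and horospheres in symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathews, Mathews--Varsha and Zymaris have identified spinors with flags and with spin-decorated horospheres in real hyperbolic spaces. We extend this correspondence to every Riemannian symmetric space of noncompact type, including the complex and quaternionic hyperbolic spaces and the Cayley plane. Spinors are the normalised solutions of one quadratic tensor equation. Lambda lengths are computed by a bilinear form, and obey a Ptolemy equation with one additional term.

For irreducible spaces we determine exactly when this term can be avoided. The three-term Ptolemy equation holds, for some lambda length with values in some ring, precisely when the horospherical group is abelian and the space is not of type $E_7$. Five lambda lengths of a quadruple determine the sixth precisely in the abelian case and in one further family of odd orthogonal groups.
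\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Building on Penrose--Rindler \cite{PR} and Penner \cite{Pe}, Mathews \cite{Ma} identified the nonzero vectors of $\C^2$ with spin-decorated horospheres in hyperbolic $3$-space. Mathews and Varsha \cite{MV} found the quaternionic analogue in $\hyp^4$. Zymaris \cite{Z} then treated real hyperbolic space $\hyp^n$ of every dimension, using Clifford algebras; this is the most general version we know of. Each of these works proves three things. Spinors, spin flags and spin-decorated horospheres are in equivariant bijection. The lambda length between two horospheres is a bilinear form in their spinors. And lambda lengths satisfy a Ptolemy equation, which in \cite{MV} takes the form
\begin{equation}\label{Eqn:three}
\lambda_{02}=\lambda_{01}\lambda_{31}^{-1}\lambda_{32}+\lambda_{03}\lambda_{13}^{-1}\lambda_{12}.
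\end{equation}

This paper decides which of these statements hold in an arbitrary symmetric space of noncompact type. The first two always do. The third needs a correction, and we find all the cases in which it does not.

Let $X$ be such a space, with base point $o$, and let $\g=\fk\oplus\fp$ be the Lie algebra of its isometry group, with $\fp=T_oX$. Let $G$ be the group of real points of the simply connected complex group with Lie algebra $\g_\C$. It is a finite cover of the identity component of the isometry group, and is the spin group when $X=\hyp^n$. A type of horosphere is specified by a vector $H\in\fp$, which we assume has a nonzero component in each irreducible factor of $X$. Let $L$ be the centraliser of $H$ in $G$, and $N$ the \emph{horospherical group}, whose Lie algebra is the sum of the positive eigenspaces of $\ad H$. \emph{Horospheres} are the translates of $N\cdot o$. In rank one these are the usual horospheres, and for regular $H$ they are the horocycles of \cite{He}. The remaining terms in the theorems are explained later in this introduction.

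\begin{theorem}[Spinors, multiflags and horospheres]\label{Thm:1}
For every $X$ and $H$ a faithful spinor module $V$ exists. For any such $V$, explicit $G$-equivariant diffeomorphisms identify the spaces of
\begin{enumerate}
\item spinors $\kappa\colon U\to V$;
\item spin multiflags;
\item spin-decorated horospheres in $X$.
\end{enumerate}
The horosphere of $\kappa$ consists of the points $x\in X$ for which $\kappa$ is an isometric embedding, when $V$ is given the Euclidean metric belonging to $x$.
\end{theorem}

Two horospheres are \emph{opposite} if a geodesic joins their centres. Such pairs exist exactly when $H$ is \emph{reversible}, meaning that some element of $G$ fixes $o$ and negates $H$. This is automatic in rank one, and is assumed in the remaining theorems. Opposite spin-decorated horospheres have a geometrically defined lambda length in $L$. The group $L$ acts on $U$, and in equations involving sums or brackets we regard lambda lengths as elements of $\End(U)$.

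\begin{theorem}[Lambda lengths are brackets]\label{Thm:2}
For each spinor module there is a $G$-invariant bilinear map $\{\cdot,\cdot\}$ from $\Hom(U,V)\times\Hom(U,V)$ to $\End(U)$ such that opposite spin-decorated horospheres, with spinors $\kappa_1,\kappa_2$, have $\lambda_{12}=\{\kappa_1,\kappa_2\}$.
\end{theorem}

\begin{theorem}[Ptolemy equation with face terms]\label{Thm:3}
Any four pairwise opposite spin-decorated horospheres $W_0,\dots,W_3$ satisfy
\[
\lambda_{02}=\lambda_{01}\lambda_{31}^{-1}\lambda_{32}+\lambda_{03}\lambda_{13}^{-1}\lambda_{12}+\{f_{130},f_{132}\},
\]
where the face term $f_{abc}\in\Hom(U,V_0)$ is an invariant of the triple $(W_a,W_b,W_c)$.
\end{theorem}

Here $V_0$ is the ``middle part'' of $V$, which vanishes for two-component spinors. One might hope to remove the last term by defining lambda lengths differently. The next theorem allows every possible definition, with no assumption of continuity or finite dimension.

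\begin{theorem}[Range of the three-term equation]\label{Thm:4}
For irreducible $X$, the following are equivalent.
\begin{enumerate}
\item Some $G$-invariant function on opposite pairs of spin-decorated horospheres, with values in the units of a nonzero associative ring, satisfies \eqref{Eqn:three} on all pairwise opposite quadruples.
\item Some spinor module, not necessarily faithful, has $V_0=0$.
\item $N$ is abelian, and $\g_\C$ has no simple factor of type $E_7$.
\end{enumerate}
\end{theorem}

One might instead hope for a formula of some other shape, involving only lambda lengths. This too can be settled completely.

\begin{theorem}[When lambda lengths suffice]\label{Thm:5}
For irreducible $X$, the following are equivalent.
\begin{enumerate}
\item For pairwise opposite quadruples, $\lambda_{02}\in L$ is a function of $\lambda_{01},\lambda_{03},\lambda_{12},\lambda_{13},\lambda_{32}$.
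\item Every pairwise opposite triple is determined, up to $G$, by its lambda lengths.
\item Either $N$ is abelian, or $\g$ is $\mathfrak{so}(n,n+1)$ or $\mathfrak{so}(2n+1,\C)$ with $n$ odd and $LN$ is the stabiliser of a maximal isotropic subspace.
\end{enumerate}
\end{theorem}

In rank one, both lists contain only the real hyperbolic spaces. So in negative curvature the equation of \cite{MV,Z} has no further extension without a correction. Spinors must also become longer. By the \emph{components} of $V$ we mean the eigenspaces of $H$.

\begin{theorem}[Spinors in negative curvature]\label{Thm:6}
Let $n\ge2$. The least number of components of a faithful spinor module is $2$ for $\hyp^n$, $3$ for $\hyp^n_\C$, $5$ for $\hyp^n_\HH$, and $7$ for $\hyp^2_\OO$. The spin-decorated horospheres of the Cayley plane $\hyp^2_\OO$ correspond to all the nonzero solutions $\kappa\in\Hom(\R^8,\R^{273})$ of the quadratic equation \eqref{Eqn:Fierz} below.
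\end{theorem}

\subsection{Spinors}

A quaternionic spinor $(\xi,\eta)$ can be viewed as the linear map $u\mapsto(\xi u,\eta u)$ from $\HH$ to $\HH^2$. Its domain is a copy of the subspace of $\HH^2$ fixed by the parabolic translations. This is the description that generalises.

\begin{defn}\label{Def:module}
A \emph{spinor module} is a nonzero finite direct sum $V=\bigoplus V_j$ of nontrivial irreducible finite-dimensional real representations of $G$, with a nondegenerate invariant bilinear form $B$, symmetric or skew. Let $U=\bigoplus U_j$ be the subspace fixed by $N$. The image $\Gamma$ of $L$ in $GL(U)$ is the \emph{Lipschitz group}. The module is \emph{faithful} if $L\to\Gamma$ is injective.
\end{defn}

Give $V$ a Euclidean metric in which the $V_j$ are orthogonal, $\fk$ acts by skew maps and $\fp$ by symmetric maps. The metric \emph{belonging to} $x=g\cdot o$ is $|g^{-1}v|$. Let $\iota\colon U\to V$ be the inclusion and $\pi\colon V\to U$ the orthogonal projection. Let $(x_a),(x^a)$ be dual bases of $\g$ for the Killing form $\langle\cdot,\cdot\rangle$, and $(y_b),(y^b)$ dual bases of the Lie algebra $\fl$ of $L$ for the same form. Finally, let $\mathcal W\subset G$ be a finite set of representatives for the restricted Weyl group, as in Section~\ref{Sec:standard}.

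\begin{defn}\label{Def:spinor}
Let $V$ be faithful. A \emph{spinor} is a linear map $\kappa\colon U\to V$, with $\kappa(U_j)\subset V_j$ for all $j$, such that
\begin{equation}\label{Eqn:Fierz}
\sum_a x_a\kappa\otimes x^a\kappa=\sum_b \kappa y_b\otimes\kappa y^b,
\end{equation}
and such that $\pi s^{-1}\kappa\in\Gamma$ for some $s\in\mathcal W$. The set of spinors is denoted $\Sp$.
\end{defn}

In rank one $\mathcal W$ has two elements. The last condition then says that the first component $\xi$ or the last component $\eta$ of $\kappa$ lies in the Lipschitz group. Equation \eqref{Eqn:Fierz} takes over the role of the condition in \cite{MV,Z} that $\xi\bar\eta$ be a paravector.

\subsection{Multiflags, horospheres and decorations}

A multiflag is a filtration of $\g$ together with a framing of its graded pieces. For $\hyp^n$ this is the same as a lightlike flagpole carrying a family of orthogonal flags (Example~\ref{Eg:flags}).

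A frame of $X$ has a distinguished vector, corresponding to $H$, and can be transported along the geodesic which that vector generates. A decorated horosphere is a maximal family of frames which approach one another under this transport. In $\hyp^n$ such a family is a parallel frame field on a horosphere, as in \cite{MV}. Spin versions of these objects are obtained from the covering group $G$. No larger cover could be described by finite-dimensional spinors, since every finite-dimensional representation of $\g$ integrates to $G$.

\subsection{Related work}

The embedding of $G/N$ in a space of linear maps is classical in the theory of basic affine spaces; see \cite{FL} for the parabolic case. Equation \eqref{Eqn:Fierz} is an operator-valued form of Kostant's quadratic equations for highest weight orbits \cite{Li}. Lemma~\ref{Lem:multiflags} is a standard kind of argument in parabolic geometry \cite{CS}. Points of $G/N$ are the decorated flags of Fock--Goncharov \cite{FG} when $G$ is split and $H$ is regular, and the normal forms we use for pairs and triples come from the Bruhat decomposition, as in \cite{GRW}.

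Equation \eqref{Eqn:three} is the relation of Berenstein--Retakh \cite{BR}. Besides \cite{MV,Z}, it has been realised for symplectic groups and their noncommutative analogues \cite{AGRW,ABRRW}, and related structures for $\Spin(p,q)$ appear in \cite{GKNW}. Thus many of the positive cases of Theorem~\ref{Thm:4} are known, and its main content is that there are no others. The link between quadratic actions and special Jordan algebras, which we use there, comes from the theory of rank one groups \cite{Tim,Gr}. The map $T$ in Section~\ref{Sec:triples} is Tits' $\mu$-map, and the equality $a=b$ found there is the analogue of specialness for Moufang sets. The extra term in Theorem~\ref{Thm:3} resembles the one in the super Ptolemy relation \cite{PZ}. For real lambda lengths in $\hyp^n$, see also \cite{LS}.

\subsection{Structure and approach of this paper}

Section~\ref{Sec:background} collects background. Sections \ref{Sec:spinors}, \ref{Sec:flags} and \ref{Sec:horospheres} identify spinors, spin multiflags and spin-decorated horospheres in turn with $G/N$, which proves Theorem~\ref{Thm:1}. Section~\ref{Sec:lambda} defines lambda lengths and proves Theorem~\ref{Thm:2}. Section~\ref{Sec:Ptolemy} proves Theorems \ref{Thm:3}--\ref{Thm:5}, and Section~\ref{Sec:rankone} proves Theorem~\ref{Thm:6}. The classification of simple Lie algebras is used only in the last two sections.

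\subsection{Remarks on notation and terminology}

The letter $H$ is always a tangent vector, $\HH$ denotes the quaternions, and $\hyp$ a hyperbolic space. In higher rank our horospheres are smaller than the level sets of Busemann functions, which they foliate. Dynkin diagrams are numbered as in \cite{Bo}.

\section{Geometry of symmetric spaces and spinor modules}\label{Sec:background}

\subsection{Standard decompositions}\label{Sec:standard}

The group $G$ is connected, by a theorem of Cartan. Its quotient $\Gad$ by its centre is the identity component both of the isometry group and of $\Aut(\g)$. Let $K\subset G$ be the stabiliser of $o$. Write $\g_t$ for the $t$-eigenspace of $\ad H$, so that $\g=\fn^-\oplus\fl\oplus\fn$ according to the sign of $t$. Put $N^-=\exp\fn^-$ and $P=LN$. Choose a maximal abelian subspace $\fa\subset\fp$ containing $H$, and let $\mathcal W\subset K$ represent its Weyl group. We use the following facts; see \cite[Ch.~VII]{Kn} and \cite[\S2.17]{Eb}.
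\begin{enumerate}
\item[(F1)] $P$ is the stabiliser of the ideal point $z=\lim_{t\to\infty}\exp(tH)\cdot o$. We have $G=KP$ and $L=\exp(\fl\cap\fp)(L\cap K)$. The map $(n,D)\mapsto n\exp(D)\cdot o$ is a diffeomorphism $N\times(\fl\cap\fp)\to X$.
\item[(F2)] Multiplication maps $N^-\times L\times N$ diffeomorphically onto a dense open subset of $G$. The sets $sN^-LN$, for $s\in\mathcal W$, cover $G$.
\item[(F3)] Call $H'\in\fp$ \emph{positive} if it is central in $\fl$ and $\ad H'$ has only positive eigenvalues on $\fn$. Such an $H'$ has centraliser $L$, and $n\mapsto\Ad(n)H'$ gives bijections $N\to H'+\fn$ and $N^-\to H'+\fn^-$.
\end{enumerate}

For $Q=1$ or $N$, we call $G/Q$ the \emph{spin cover} of $\Gad/Q$. It corresponds to those loops in $\Gad$ which become contractible in the complexification. Its degree is $2$, $n+1$, $2$, $1$ for $\hyp^n$, $\hyp^n_\C$, $\hyp^n_\HH$, $\hyp^2_\OO$ respectively.

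\subsection{Spinor modules}

\begin{lem}\label{Lem:module}
Let $V$ be a spinor module.
\begin{enumerate}
\item $U^\perp=\fn^-V$. Hence $\pi$ commutes with $L$, and $\pi\bar n=\pi$ for $\bar n\in N^-$.
\item If $H'$ is positive, then $U_j$ is the eigenspace of the largest eigenvalue of $H'$ on $V_j$, and this eigenvalue is positive.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\fn^-$ act as the transposes of those of $\fn$, which gives (1). For (2), let $U'$ be an eigenspace of $H'$ in $U_j$. It is preserved by $\fl$ and killed by $\fn$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem,
\[
V_j=U'+\fn^-U'+\fn^-\fn^-U'+\cdots.
\]
All terms after the first lie in $U^\perp$ and have smaller eigenvalues, so $U'=U_j$ is the top eigenspace. As $H'$ has a nonzero component in each simple ideal, it acts nontrivially on $V_j$. It is traceless, so its top eigenvalue is positive.
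\end{proof}

\begin{lem}\label{Lem:exists}
Let $V'$ be the sum of the fundamental representations of $\g_\C$, regarded as a real representation of $G$. Then $V'\oplus V'^*$ is a faithful spinor module.
\end{lem}

\begin{proof}
The natural pairing supplies $B$. The centraliser $L_\C$ of $H$ in the complex group is connected and reductive. Let $Q$ be the kernel of its action on $V'^N$. This space contains the highest weight vectors, and the fundamental weights generate the character lattice, so $Q$ meets a maximal torus trivially. Being normal, $Q$ has no nontrivial semisimple elements. It is therefore a normal unipotent subgroup of $L_\C$, hence trivial.
\end{proof}

\section{Geometry of spinors}\label{Sec:spinors}

In this section $V$ is faithful.

\subsection{The trace vector}

For $\kappa\in\Hom(U,V)$ define $Z(\kappa)\in\g$ by
\[
\langle Z(\kappa),x\rangle=\Tr(\pi x\kappa)\quad\text{for all }x\in\g,
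\]
and put $H_U=Z(\iota)$.

\begin{lem}\label{Lem:trace}
The vector $H_U$ is positive. If $\pi\kappa=1$, then $Z(\kappa)\in H_U+\fn^-$. For $\bar n\in N^-$ we have $Z(\bar n\kappa)=\Ad(\bar n)Z(\kappa)$.
\end{lem}

\begin{proof}
The functional $x\mapsto\Tr(\pi x\iota)$ vanishes on $\fn$, $\fn^-$, $[\fl,\fl]$ and $\fk$. So $H_U$ is central in $\fl$ and lies in $\fp$, hence in $\fa$. Let $\alpha$ be a restricted root with $\alpha(H)>0$. There is an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e$ in its root space, and with $h\in\fa$ a positive multiple of the vector dual to $\alpha$. Since $eU=0$, the eigenvalues of $h$ on $U$ are nonnegative. By faithfulness they are not all zero. Thus $\langle H_U,h\rangle>0$, that is, $\alpha(H_U)>0$.

If $\pi\kappa=1$, Lemma~\ref{Lem:module}(1) shows that $Z(\kappa)-H_U$ is orthogonal to $\fl\oplus\fn^-$, so it lies in $\fn^-$. The last claim follows from $\Tr(\pi x\bar n\kappa)=\Tr(\pi\bar n^{-1}x\bar n\kappa)$.
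\end{proof}

\subsection{The space of spinors}

\begin{prop}\label{Prop:spinors}
The map $gN\mapsto g\iota$ is a diffeomorphism $G/N\to\Sp$.
\end{prop}

\begin{proof}
The tensors $\Omega_\g=\sum x_a\otimes x^a$ and $\Omega_\fl=\sum y_b\otimes y^b$ are invariant under $G$ and $L$ respectively. So the solutions of \eqref{Eqn:Fierz} are preserved by $\kappa\mapsto g\kappa\gamma$, for $g\in G$ and $\gamma\in\Gamma$. Since $\Omega_\g-\Omega_\fl\in\fn\otimes\fn^-+\fn^-\otimes\fn$ and $\fn\iota=0$, the map $\iota$ is a solution. Given $g\in G$, write $g=s\bar nln$ by (F2); then $\pi s^{-1}g\iota=l|_U\in\Gamma$. Hence $g\iota$ is a spinor.

Conversely, let $\kappa$ be a spinor, with $\pi s^{-1}\kappa=\gamma=l|_U$. Then $\kappa'=s^{-1}\kappa\gamma^{-1}$ has $\pi\kappa'=1$. By Lemma~\ref{Lem:trace} and (F3), there is a unique $\bar n\in N^-$ with $Z(\kappa')=\Ad(\bar n)H_U$. The map $\kappa''=\bar n^{-1}\kappa'$ satisfies \eqref{Eqn:Fierz}, and has $\pi\kappa''=1$ and $Z(\kappa'')=H_U$. Apply the functional $A\mapsto\Tr(\pi A)$ to the second tensor factor of \eqref{Eqn:Fierz}. The result is
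\[
H_U\,\kappa''=\kappa''\,H_U.
\]
Since $\kappa''(U_j)\subset V_j$, Lemma~\ref{Lem:module}(2) gives $\kappa''(U_j)\subset U_j$. So $\kappa''=\iota\pi\kappa''=\iota$, and
\begin{equation}\label{Eqn:explicit}
\kappa=s\bar nl\,\iota.
\end{equation}

Now suppose $g\iota=\iota$, and write $g=kln$ by (F1). Then $k$ is an orthogonal map preserving $U$, so it commutes with $\iota\pi$. By the definition of $H_U$ it fixes $H_U$, and so $k\in L$ by (F3). Thus $kl\in L$ acts trivially on $U$, and $kl=1$. The stabiliser of $\iota$ is therefore $N$. Orbits of real algebraic groups are embedded submanifolds, so the bijection is a diffeomorphism.
\end{proof}

\begin{example}\label{Eg:MV}
For $\hyp^4$, take $V=\HH^2$ with $B((\xi_1,\eta_1),(\xi_2,\eta_2))=\Re(\xi_1^*\eta_2-\eta_1^*\xi_2)$, in the notation of \cite{MV}. Then $U=\HH$, and $\Gamma=\HH^\times$ acts by left multiplication. The spinor $g\iota$ is $u\mapsto(\xi u,\eta u)$, where $(\xi,\eta)$ is the first column of the Clifford matrix $g$. These columns are exactly the quaternionic spinors of \cite{MV}. Replacing $\HH$ by a Clifford algebra gives the Lipschitz spinors of \cite{Z}.
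\end{example}

For a spinor module which is not faithful, we still call $g\iota$ the spinor of the coset $gN$.

\section{From spinors to flags}\label{Sec:flags}

\subsection{Multiflags}

Consider decreasing filtrations $\F=(\F^t)_{t\in\R}$ of $\g$ with $[\F^s,\F^t]\subset\F^{s+t}$. For these, $\gr\F=\bigoplus_t\F^t/\F^{>t}$ is a graded Lie algebra. A \emph{framing} of $\F$ is an isomorphism of graded Lie algebras $\psi\colon\bigoplus\g_t\to\gr\F$. An automorphism $\varphi$ of $\g$ induces the framed filtration with $\F^t=\varphi(\bigoplus_{u\ge t}\g_u)$ and $\psi(x)=\varphi(x)+\F^{>t}$ for $x\in\g_t$.

\begin{defn}
A \emph{multiflag} is a framed filtration in the same connected component as the one induced by the identity. The space of multiflags is denoted $\MF$.
\end{defn}

\begin{lem}\label{Lem:multiflags}
Every framed filtration is induced by an automorphism, and $\MF\cong\Gad/N$.
\end{lem}

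\begin{proof}
Given $(\F,\psi)$, lift $\psi(H)$ to $H'\in\F^0$. Then $\ad H'$ preserves $\F$ and acts on $\F^t/\F^{>t}$ as the scalar $t$. So it is diagonalisable, and its eigenspaces split $\F$. Projecting the eigenspaces gives a Lie algebra isomorphism $\g\to\gr\F$. Its inverse, composed with $\psi$, is an automorphism $\varphi$ inducing $(\F,\psi)$. We can choose $H'$, and hence $\varphi$, to depend smoothly on $(\F,\psi)$.

The elements of $\Ad(N)$ induce the same framed filtration as the identity. If $\varphi$ does so too, then $\varphi(H)\in H+\fn$. By (F3) we may compose $\varphi$ with an element of $\Ad(N)$ so that it fixes $H$. It then preserves each $\g_t$ and is the identity there. So the framed filtrations form $\Aut(\g)/\Ad(N)$, whose identity component is $\Gad/N$.
\end{proof}

\emph{Spin multiflags} are the points of the spin cover $G/N$ of $\MF$. The multiflag of a spinor $\kappa$ is the one induced by the element $s\bar nl$ of \eqref{Eqn:explicit}. Its ``flagpole'' $\F^{>0}$ is the annihilator $\{x\in\g\mid x\kappa=0\}$.

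\begin{example}\label{Eg:flags}
For $\hyp^n$ we have $\g=\Lambda^2\R^{1,n}$, and $\F^{>0}=p\wedge p^\perp$ for a future lightlike vector $p$. The framing sends an orthonormal basis of $\fn$ to bivectors $p\wedge v_1,\dots,p\wedge v_{n-1}$. There is one scaling of $p$ for which the $v_r$ are orthonormal modulo $p$. We obtain orthogonal flags $[[p,v_r]]$ on a common flagpole, the first determined by the rest and the orientation. These are the multiflags of \cite{MV,Z}.
\end{example}

\section{Horospheres and decorations}\label{Sec:horospheres}

\subsection{Frames and decorations}

A \emph{frame} at $x\in X$ is a linear isometry $\fp\to T_xX$ obtained by parallel transport along a path from $o$. Frames are exactly the derivatives at $o$ of elements of $\Gad$, so they form a copy of $\Gad$. \emph{Spin frames} form its spin cover $G$. Transporting a spin frame $g$ along the geodesic with initial velocity $g(D)$, for $D\in\fp$, yields $g\exp(tD)$. Rotating it by $k\in K$ yields $gk$.

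\begin{defn}
Fix a $G$-invariant Riemannian metric on the space of spin frames. Two spin frames $g,g'$ are \emph{asymptotic} if the distance from $g\exp(tH)$ to $g'\exp(tH)$ tends to $0$ as $t\to\infty$. A \emph{spin-decorated horosphere} is a class of mutually asymptotic spin frames.
\end{defn}

\begin{lem}\label{Lem:horospheres}
The spin-decorated horospheres are the cosets $gN$.
\end{lem}

\begin{proof}
Put $x=g^{-1}g'$. The frames are asymptotic when $\exp(-tH)\,x\exp(tH)\to1$, which holds for $x\in N$. Conversely, if it holds, then $x$ lies in $N^-LN$, as this set is open and invariant under the conjugations. By (F2) the three factors tend to $1$ separately. The $L$ factor is constant and the $N^-$ factor is expanded, so both are trivial.
\end{proof}

By (F1), $W=gN$ contains one spin frame $W(x)$ at each point $x$ of the horosphere $gN\cdot o$. Its distinguished vector points to the \emph{centre} $g\cdot z$. In $\hyp^n$ the group $N$ acts on the horosphere by Euclidean translations, so $W$ is an outward spin decoration in the sense of \cite{MV}.

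\subsection{The correspondence}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Faithful modules exist by Lemma~\ref{Lem:exists}. Proposition~\ref{Prop:spinors} and Lemmas \ref{Lem:multiflags} and \ref{Lem:horospheres} identify the three spaces equivariantly with $G/N$. Explicitly, a spinor $\kappa$ corresponds to the set of spin frames $g$ with $g\iota=\kappa$. One of these is given by \eqref{Eqn:explicit}, and their images in $\Gad$ are the automorphisms inducing its multiflag.

For the last assertion we may take $\kappa=\iota$. Write $x=n\exp(D)\cdot o$ as in (F1). In the metric belonging to $x$, the vector $u\in U$ has length $|\exp(-D)u|$. Since $D$ acts symmetrically and $V$ is faithful, $\iota$ is isometric exactly when $D=0$, that is, when $x\in N\cdot o$.
\end{proof}

\section{Lambda lengths}\label{Sec:lambda}

From now on $H$ is reversible. Fix a \emph{half turn} $w\in K$, with $\Ad(w)H=-H$. It normalises $L$, exchanges $N$ and $N^-$, and has $w^2\in L$. In rank one we take $\mathcal W=\{1,w\}$.

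\subsection{Opposite horospheres}

\begin{lem}\label{Lem:pairs}
The spin-decorated horospheres $W_1=g_1N$ and $W_2=g_2N$ are opposite if and only if $g_1^{-1}g_2\in NwLN$. In that case there are unique $g\in G$ and $\lambda\in L$ with
\[
W_1=gN,\qquad W_2=gw\lambda N.
\]
The union of the geodesics joining the centres meets the two horospheres in single points $p_1,p_2$, and $W_1(p_1)=g$, $W_2(p_2)=gw\lambda$.
\end{lem}

\begin{proof}
The geodesics ending at $z$ are $t\mapsto q\exp(tH)\cdot o$ with $q\in P$, and they begin at $qw\cdot z$. So opposition means $g_1^{-1}g_2\in PwP=NwLN$. As $NwLN=wN^-LN$, (F2) gives a unique expression $g_1^{-1}g_2=nw\lambda n'$, and $g=g_1n$.

Take $g=1$. The geodesics from $w\cdot z$ to $z$ are those with $q\in P\cap wPw^{-1}=L$, so their union is $L\cdot o$. By (F1) this meets $N\cdot o$ only at $o$. It is invariant under $w\lambda$, so it meets $w\lambda N\cdot o$ only at $w\lambda\cdot o$.
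\end{proof}

\begin{defn}
Let $W_1,W_2$ be opposite, and call $W_1(p_1)w$ the \emph{inward} spin frame at $p_1$. Let $D\in\fp$ be the displacement from $p_1$ to $p_2$, read in this frame. Transport the frame along the geodesic to $p_2$, and let $k\in K$ be the rotation which then carries it to $W_2(p_2)$. The \emph{lambda length} from $W_1$ to $W_2$ is $\lambda_{12}=\exp(D)k$.
\end{defn}

In rank one, $D$ records the signed distance between the horospheres. In general $\lambda_{12}$ is the element $\lambda\in L$ of Lemma~\ref{Lem:pairs}. So $G$ acts freely on opposite pairs, the lambda length classifies the orbits, and $\lambda_{21}=w^{-1}\lambda_{12}^{-1}w^{-1}$. Note also that the spin-decorated horospheres opposite to a given one form a dense open set.

\subsection{The bracket}

Let $V$ be any spinor module. Applying $w$ to Lemma~\ref{Lem:module}(1) gives $V=wU\oplus\fn V$. Since $B(U,\fn V)=0$, the form $\beta(u,u')=B(u,wu')$ on $U$ is nondegenerate. For $\kappa,\kappa'\in\Hom(U,V)$, define the \emph{bracket} $\{\kappa,\kappa'\}\in\End(U)$ by
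\[
B(\kappa u,\kappa'u')=\beta(u,\{\kappa,\kappa'\}u').
\]
It is bilinear and $G$-invariant, and $\{\kappa,\kappa'A\}=\{\kappa,\kappa'\}A$ for $A\in\End(U)$.

\begin{proof}[Proof of Theorem \ref{Thm:2}]
By Lemma~\ref{Lem:pairs} and invariance, we may take $\kappa_1=\iota$ and $\kappa_2=w\lambda_{12}\iota$. Then $B(\kappa_1u,\kappa_2u')=B(u,w\lambda_{12}u')=\beta(u,\lambda_{12}u')$.
\end{proof}

In Example~\ref{Eg:MV}, with $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the bracket is left multiplication by $\xi_1^*\eta_2-\eta_1^*\xi_2$. So we recover the quaternionic lambda length of \cite{MV}.

\section{Ptolemy equation}\label{Sec:Ptolemy}

\subsection{Face terms}

The eigenvalues of $H$ are positive on $U$ and negative on $wU$. So $B$ vanishes on each of these spaces, and it pairs them nondegenerately. If $V_0$ is the $B$-orthogonal complement of their sum, then
\[
V=U\oplus V_0\oplus wU.
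\]
For opposite $W_a,W_b$, let $g_{ab}$ be the element $g$ of Lemma~\ref{Lem:pairs}. The \emph{face term} $f_{abc}\in\Hom(U,V_0)$ is the $V_0$-part of $g_{ab}^{-1}\kappa_c$. It is unchanged when $G$ acts on the triple.

\begin{proof}[Proof of Theorem \ref{Thm:3}]
We may assume $g_{13}=1$, so that $\kappa_1,\kappa_3$ map $U$ isomorphically onto $U$ and $wU$. Then $\kappa_2=\kappa_1A+\kappa_3A'+f_{132}$ for some $A,A'\in\End(U)$. Taking brackets on the left with $\kappa_3$ and $\kappa_1$ gives $\lambda_{32}=\lambda_{31}A$ and $\lambda_{12}=\lambda_{13}A'$. Now take the bracket with $\kappa_0$, and use $\{\kappa_0,f_{132}\}=\{f_{130},f_{132}\}$.
\end{proof}

\subsection{Gradings}\label{Sec:gradings}

For the rest of the paper $X$ is irreducible, so $\g$ is simple. Let $\fs$ be $\g$ if $\g$ is complex, and $\g_\C$ otherwise. Then $\fs$ is a complex simple Lie algebra, and $G$ lies in the corresponding simply connected group $G_\fs$.

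Opposition and lambda lengths depend on $H$ only through $L$ and $N$. We may therefore replace $H$ by the positive vector with value $0$ or $1$ on each simple restricted root, which is again negated by $w$. Then $\g=\g_{-d}\oplus\dots\oplus\g_d$, with $\g_{j+1}=[\g_1,\g_j]$ for $j\ge1$. We call $d$ the \emph{depth}; $N$ is abelian exactly when $d=1$. In $\fs$, the vector $H$ is the sum of the fundamental coweights of a set of \emph{marked} nodes. This set is invariant under the opposition involution, and $d$ is the sum of its coefficients in the highest root.

Put $\delta=\exp(i\pi H)\in G_\fs$ and $\varepsilon=\delta^2$, where $\pi$ in an exponent is the usual constant. Then $\delta$ acts on $\g_j$ as $(-1)^j$. The element $\varepsilon$ is central, and is trivial exactly when $H$ lies in the coroot lattice. For $T\in wL$ we have $T^{-1}\delta T=\delta^{-1}$, so
\begin{equation}\label{Eqn:delta}
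\delta T\delta^{-1}=T\varepsilon^{-1}.
\end{equation}

\subsection{The three-term equation}

We first show that any solution of \eqref{Eqn:three} comes from two-component spinors over its ring of values.

\begin{lem}\label{Lem:two}
Suppose $\Lambda$ is a function as in Theorem~\ref{Thm:4}(1), with values in $R^\times$. Then there is a homomorphism $\varrho\colon G\to GL_2(R)$ with
\[
\varrho(x)=\begin{pmatrix}1&h(x)\\0&1\end{pmatrix}\ \ (x\in N),\qquad
\varrho(x)=\begin{pmatrix}1&0\\h^-(x)&1\end{pmatrix}\ \ (x\in N^-),
\]
where each of $h,h^-$ takes some value in $R^\times$.
\end{lem}

\begin{proof}
Consider $R$-valued functions defined on dense open subsets of $G/N$, identifying two if they agree on such a subset. They form a right $R$-module with a linear action of $G$. The functions $\phi_W=\Lambda(\cdot,W)$ satisfy $g\phi_W=\phi_{gW}$. Let $M$ be the submodule they span. For pairwise opposite $W,W',W''$, equation \eqref{Eqn:three} says
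\begin{equation}\label{Eqn:span}
\phi_{W''}=\phi_W\,\Lambda(W',W)^{-1}\Lambda(W',W'')+\phi_{W'}\,\Lambda(W,W')^{-1}\Lambda(W,W'').
\end{equation}
Fix $W=N$ and $W'=wN$. Given any $W''$, choose an opposite pair whose members are opposite to all of $W,W',W''$. Applying \eqref{Eqn:span} twice shows that $\phi_{W''}$ is in the span of $\phi_W,\phi_{W'}$.

These two functions are also independent. Suppose $\phi_Wr+\phi_{W'}r'=0$. Choose opposite $A,A'$ at which this equation holds, both opposite to $W$ and $W'$. By \eqref{Eqn:three},
\[
\Lambda(A,W')^{-1}\Lambda(A,W)-\Lambda(A',W')^{-1}\Lambda(A',W)
=\Lambda(A,W')^{-1}\Lambda(A,A')\Lambda(W',A')^{-1}\Lambda(W',W).
\]
The left side multiplied by $r$ is $-r'+r'=0$, and the right side is a unit. Hence $r=0$, and then $r'=0$. So $M$ is free on $\phi_W,\phi_{W'}$, and the action of $G$ defines $\varrho$.

An element $x\in N$ fixes $W$, so $\Lambda(W,xW')=\Lambda(W,W')$. For $x$ in a dense open subset of $N$, the coset $xW'$ is opposite to $W'$. Then \eqref{Eqn:span} gives $x\phi_{W'}=\phi_Wh(x)+\phi_{W'}$ with $h(x)$ a unit. Such $x$ generate $N$, so all of $\varrho(N)$ has the stated form. The argument for $N^-$, which fixes $W'$, is symmetric.
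\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:4}]
Theorem~\ref{Thm:3} shows that (2) implies (1), with $R=\End(U)$.

Assume (3). There is one marked node, with coefficient $1$ and fixed by the opposition involution. Outside $E_7$ the possibilities are the middle node of $A_{2n-1}$, the last node of $C_n$, a spin node of $D_{2n}$, and the first node of $B_n$ or $D_n$. In the first three cases $H$ has eigenvalues $\pm\frac12$ on the defining representation of $\fs$. In the last case it has eigenvalues $\pm\frac12$ on a spin representation. Regard that representation as real and add its dual. By Lemma~\ref{Lem:module}(2), $U$ and $wU$ are the two eigenspaces, so (2) holds.

Assume (1), and take $\varrho$ from Lemma~\ref{Lem:two}. It is nontrivial, and every proper normal subgroup of $G$, closed or not, is central \cite{Ti}. So $\varrho$ is injective on $N$. Thus $h$ embeds $N$ in the additive group of $R$, and $N$ is abelian.

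Suppose $\fs$ has type $E_7$. Then $\g$ is the Tits--Kantor--Koecher algebra of an Albert algebra $J$ over $\R$ or $\C$ \cite[Ch.~VIII]{Ja}. That is, $\g_1=J$, and $\g_{-1}$ is a second copy with elements written $\bar y$. Moreover $-\frac12(\ad x)^2\bar y=Q_xy$, where $Q_x$ is the quadratic representation of $J$, and $(x,2H,\overline{x^{-1}})$ is an $\mathfrak{sl}_2$-triple for invertible $x$. Regard $h$ and $h^-$ as additive maps on $J$. For invertible $x$ put
\[
T_x=\exp(-\overline{x^{-1}})\exp(x)\exp(-\overline{x^{-1}}).
\]
By $\mathfrak{sl}_2$ theory, $T_x$ exchanges $N$ and $N^-$, and $\Ad(T_x)\bar y=-Q_xy$. The vectors of $R^2$ fixed by $N$ and by $N^-$ are the two coordinate axes, as $h$ and $h^-$ take unit values. So $\varrho(T_x)$ is antidiagonal. With $c=h^-(x^{-1})$, multiplying out gives
\[
\varrho(T_x)=\begin{pmatrix}1-h(x)c&h(x)\\ c\,h(x)c-2c&1-c\,h(x)\end{pmatrix},
\quad\text{hence}\quad c=h(x)^{-1}\ \text{ and }\
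\varrho(T_x)=\begin{pmatrix}0&h(x)\\-h(x)^{-1}&0\end{pmatrix}.
\]
Conjugating $\varrho(\exp\bar y)$ by this matrix shows that $h(Q_xy)=h(x)h^-(y)h(x)$.

Define $\sigma(x)=h(x)h(1)^{-1}$. It is additive and injective, and $\sigma(1)=1$. Taking $y=1$ above gives $\sigma(x^2)=\sigma(x)^2$ for invertible $x$. The same follows for every $x$, since $x+t$ is invertible for some integer $t$. Each positive integer $q$ has inverse $\sigma(1/q)$ in $R$, so $R$ is a $\Q$-algebra. Thus $\sigma$ embeds $J$, as a Jordan algebra over $\Q$, in an associative algebra. But Glennie \cite{Gl} found a polynomial identity with rational coefficients which holds in all such Jordan algebras and fails in Albert algebras. This contradiction proves (3).
\end{proof}

\subsection{Triples of horospheres}\label{Sec:triples}

Let $N^-_\times=N^-\cap NwLN$, a dense open subset of $N^-$. Each $x\in N^-_\times$ factors uniquely as
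\begin{equation}\label{Eqn:aTb}
x=a\,T\,b,\qquad a,b\in N,\quad T=T(x)\in wL.
\end{equation}
The cosets $xP=awP$ are exactly those which lie in both $N^-P$ and $NwP$. So as $x$ varies, $a$ ranges over a dense open subset of $N$. From $xb^{-1}=aT$ we obtain
\begin{equation}\label{Eqn:key}
\Ad(x)\Ad(b^{-1})H=-\Ad(a)H.
\end{equation}

\begin{lem}\label{Lem:equiv}
Conditions (1) and (2) of Theorem~\ref{Thm:5} are each equivalent to the injectivity of the map $T$.
\end{lem}

\begin{proof}
Each $G$-orbit of pairwise opposite triples has a unique representative $(lN,wN,xl'N)$ with $l,l'\in L$ and $x\in N^-_\times$. Its three lambda lengths are equivalent to the data $l$, $l'$ and $l^{-1}T(x)l'$. So (2) holds exactly when $T$ is injective.

Assume (2). Two quadruples with the same five lambda lengths can be moved so as to share $W_1,W_3$. As $G$ acts freely on opposite pairs, (2) shows that they then share $W_0$ and $W_2$. This gives (1).

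Assume (1), and let $(W_1,W_3,W_2)$ and $(W_1,W_3,W_2')$ have the same lambda lengths. In a faithful module, (1) gives $\{\kappa_0,\kappa_2-\kappa_2'\}=0$ for a dense set of spinors $\kappa_0$, hence for all. The images of the spinors span $V$, so $\kappa_2=\kappa_2'$. This gives (2).
\end{proof}

\begin{lem}\label{Lem:inj}
In the cases listed in Theorem~\ref{Thm:5}(3), $T$ is injective.
\end{lem}

\begin{proof}
First let $d=1$. Write $x=\exp Y$, $a=\exp E$ and $b=\exp E^\flat$. Equation \eqref{Eqn:key} reads $e^{\ad Y}(H+E^\flat)=-H+E$. Its parts of degrees $1$ and $0$ give $E^\flat=E$ and $[E,Y]=2H$. So $(E,2H,Y)$ is an $\mathfrak{sl}_2$-triple, and
\[
T=\exp(-E)\exp(Y)\exp(-E)=\exp\big(\tfrac{\pi}{2}(Y-E)\big).
\]
The element $Y-E$ is conjugate in $G_\fs$ to $2iH$. Hence $T^2=\varepsilon$, and the fixed algebra of $\Ad(T)$ in $\fs$ is the centraliser of $Y-E$. As there is only one marked node, $Y-E$ spans the centre of this algebra.

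If $x'=\exp Y'$ has the same $T$, the corresponding $Y'-E'$ is therefore a multiple of $Y-E$. Comparing eigenvalues gives $Y'=\pm Y$. But $T(x^{-1})=T^{-1}\ne T$, since a minuscule coweight is not in the coroot lattice and so $\varepsilon\ne1$. Thus $x'=x$.

Now let $\fs=\mathfrak{so}(A\oplus\C\oplus A^*)$ with $\dim A=n$ odd, where $H$ acts on the summands as $1,0,-1$. Write $x=\exp(Y_1+Y_2)$ with $Y_j\in\g_{-j}$. By \eqref{Eqn:aTb}, $x$ and $T$ have the same block $A\to A^*$, namely $Y_2+\frac12Y_1^2$. Its skew part is $Y_2$. Its symmetric part is a fixed nonzero multiple of $y\otimes y$, where $y\in A^*$ represents $Y_1$. So $T(x')=T(x)$ forces $x'=x$ or $x'=\delta x\delta^{-1}$. In the second case $T(x')=T(x)\varepsilon^{-1}$ by \eqref{Eqn:delta}. This is impossible, as $H=e_1+\dots+e_n$ is not in the coroot lattice for odd $n$.
\end{proof}

\begin{lem}\label{Lem:depth}
Suppose $T$ is injective and $d\geq2$. Then $d=2$ and $\varepsilon\ne1$. Moreover, for generic $(E_1,E_2)\in\fs_1\times\fs_2$ there is $Y_2\in\fs_{-2}$ with
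\begin{equation}\label{Eqn:dagger}
[E_1,Y_2]=0,\qquad [[E_2,Y_2],E_2]=2E_2.
\end{equation}
\end{lem}

\begin{proof}
If $\varepsilon=1$, then $\delta=\delta^{-1}$ lies in $G$. By \eqref{Eqn:delta}, $T(\delta x\delta^{-1})=T(x)$, although $\delta x\delta^{-1}\ne x$ for generic $x$. So $\varepsilon\ne1$.

Conjugating by $w$, we see that an element of $N\cap N^-wLN^-$ is also determined by its factor in $wL$. Rearranging \eqref{Eqn:aTb} gives
\[
a=x\cdot T^{-1}\cdot(Tb^{-1}T^{-1}),\qquad b=(T^{-1}a^{-1}T)\cdot T^{-1}\cdot x.
\]
Both have middle factor $T^{-1}$, so $a=b$. By uniqueness of the factors, $x=Ta^{-1}T^{-1}=T^{-1}a^{-1}T$. Writing $x=\exp Y$ and $a=\exp E$, we obtain
\begin{equation}\label{Eqn:special}
\Ad(T)E=-Y,\qquad \Ad(T)Y=-E,\qquad e^{\ad Y}e^{-\ad E}H=-e^{\ad E}H,
\end{equation}
the last from \eqref{Eqn:key}.

The map $e^{\ad Y}$ does not alter parts of top degree. So $e^{-\ad E}H+e^{\ad E}H$ has no part of degree $d$. This holds for a dense set of $E\in\fn$, hence for all, and hence it holds for the quadratic term $(\ad E)^2H$. If $d\ge3$, take $E=E_1+E_{d-1}$ with $E_j\in\g_j$. We get $(d-2)[E_1,E_{d-1}]=0$, contradicting $\g_d=[\g_1,\g_{d-1}]$. So $d=2$.

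Write $E=E_1+E_2$ and $Y=Y_1+Y_2$, with $E_j\in\g_j$ and $Y_j\in\g_{-j}$. The last equation of \eqref{Eqn:special} becomes
\[
e^{\ad Y}(H+E_1+2E_2)=-H+E_1+2E_2.
\]
In degree $1$ it gives $[Y_1,E_2]=0$. Applying $\Ad(T)$, which exchanges $\g_j$ and $\g_{-j}$, gives $[E_1,Y_2]=0$. In degree $0$ it now gives $2H=[E_1,Y_1]+2[E_2,Y_2]$. Since $E_2$ commutes with $E_1$ and $Y_1$, taking the bracket with $E_2$ yields the second equation of \eqref{Eqn:dagger}.

Thus the system \eqref{Eqn:dagger}, which is linear in $Y_2$, is solvable on a dense open subset of $\g_1\times\g_2$. That subset is Zariski dense in $\fs_1\times\fs_2$. Solvability is a condition on ranks, so it holds generically there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:5}]
By Lemmas \ref{Lem:equiv} and \ref{Lem:inj}, it remains to identify the non-abelian cases with $T$ injective. By Lemma~\ref{Lem:depth} these have depth $2$, with $H$ outside the coroot lattice.

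We list such gradings using the tables of \cite{Bo}. In type $A$, a reversible $H$ of depth $2$ is $(1,\dots,1,0,\dots,0,-1,\dots,-1)$, and in type $C$ it is $e_1+\dots+e_r$. Both are in the coroot lattice. Reversibility puts $2H$ in the coroot lattice, which excludes $E_6$, $E_8$, $F_4$ and $G_2$, whose centres have odd order. In $E_7$ the nodes of coefficient $2$ are $1,2,6$, and only the second has its coweight outside the lattice. In types $B$ and $D$, either $H=e_1+\dots+e_r$, where $r$ must be odd, or the marked nodes of $D_n$ are the first node and a spin node, with $n$ even. This leaves three cases.

\emph{Type $E_7$, node $2$.} As $\mathfrak{sl}_7$-modules, $\fs_1=\Lambda^3\C^7$ and $\fs_{-2}=\C^7$, and their bracket is the wedge product. A generic $3$-vector, like $e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$, has nonzero product with every nonzero vector. So \eqref{Eqn:dagger} forces $Y_2=0$, and then $E_2=0$, a contradiction.

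\emph{Type $D_n$, $n\geq4$, first node and a spin node.} Up to a diagram symmetry, $H=(\frac32,\frac12,\dots,\frac12)$. With $A=\C^{n-1}$ we have $\fs_1=A^*\oplus\Lambda^2A$ and $\fs_{-2}=A^*$. The bracket of $(v,\omega)$ with $y$ has components $v\wedge y$ and $\omega(y)$, up to nonzero constants. Generically $\omega(v)\ne0$, so both vanish only for $y=0$. This is the same contradiction.

\emph{Type $\mathfrak{so}(A\oplus\C^m\oplus A^*)$, with $m\ge1$ and $r=\dim A\ge3$ odd.} Here $E_1$ is a map $\C^m\to A$, while $E_2\colon A^*\to A$ and $Y_2\colon A\to A^*$ are skew. The equations \eqref{Eqn:dagger} give $Y_2E_1=0$ and $E_2Y_2E_2=E_2$. A generic $E_2$ has rank $r-1$, so $\dim\ker Y_2\le1$. A generic $E_1$ has rank $\min(m,r)$, so $m=1$.

Hence $\fs=\mathfrak{so}(2r+1,\C)$ with $r$ odd, and $P$ stabilises a maximal isotropic subspace. The only real form with such a subspace is $\mathfrak{so}(r,r+1)$.
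\end{proof}

\section{Spinors in negative curvature}\label{Sec:rankone}

Now let $X$ have rank one, with $H$ normalised as in Section~\ref{Sec:gradings}. The depth is $1$ for $\hyp^n$ and $2$ otherwise.

\subsection{Complex and quaternionic hyperbolic spaces}

Let $\mathbb F=\C$ or $\HH$ and $n\ge2$. The group $G$ preserves the Hermitian form
\[
(p,p')=\bar\xi\eta'+\bar\eta\xi'-\bar\zeta^{\,T}\zeta',\qquad p=(\xi,\zeta,\eta)\in V=\mathbb F\oplus\mathbb F^{n-1}\oplus\mathbb F.
\]
Let $B$ be its real part. Let $w$ exchange $\xi$ and $\eta$ and negate one entry of $\zeta$. Then $U=\mathbb F$, the spinors are the maps $u\mapsto pu$ for nonzero null vectors $p$, and their bracket is left multiplication by $(p,p')$. If $p_1,p_3$ are moved to the $\xi$-axis and $\eta$-axis as in Lemma~\ref{Lem:pairs}, then the last term of Theorem~\ref{Thm:3} is $-\bar\zeta_0^{\,T}\zeta_2$.

This module is faithful for $\hyp^2_\C$. For $\hyp^n_\C$ in general, $V\oplus\Lambda^2V$ is faithful, because $\operatorname{diag}(a,A,\bar a^{-1})\in L$ acts on its $N$-fixed space as $(a,aA)$. The spinors are then tuples $(p;\,p\wedge v_1,\dots,p\wedge v_{n-1})$, with the $v_r$ orthonormal in $p^\perp$ and one determinant normalised.

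\subsection{Components and the Cayley plane}

\begin{proof}[Proof of Theorem \ref{Thm:6}]
Every spinor module has at least two components, and the Clifford modules of Example~\ref{Eg:MV} are faithful with exactly two. This settles $\hyp^n$.

If $H$ has top eigenvalue $m_j$ on $V_j$, its eigenvalues there are $m_j,m_j-1,\dots,-m_j$. Indeed $\g_{-1}$ generates $\fn^-$, and $w$ negates $H$. The number $m_j$ is the value on $H$ of the highest weight of a complex constituent. The fundamental weights take the following values on $H$:
\[
\mathfrak{su}(1,n)\colon\ 1,\dots,1;\qquad \mathfrak{sp}(1,n)\colon\ 1,2,\dots,2;\qquad \mathfrak f_{4(-20)}\colon\ 2,4,3,2.
\]
So in these cases $V$ has $2\max m_j+1$ components. Lemma~\ref{Lem:exists} gives faithful modules with $3$ and $5$ components for $\hyp^n_\C$ and $\hyp^n_\HH$, and $3$ is clearly minimal. For $\hyp^n_\HH$, only the defining representation has $m_j=1$. The subgroup $Sp(n-1)\subset L$ acts trivially on its top eigenspace, so $5$ is minimal.

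For the Cayley plane, $L=\Spin(7)\times\R_{>0}$. If all $m_j\le2$, then all $m_j=2$, and the nontrivial element $\delta\in L$ acts trivially on $U$. So at least $7$ components are needed. The third fundamental representation $V=\R^{273}$ is the complement of $\g$ in the exterior square of the traceless Albert algebra, and so carries an invariant symmetric form. It has top eigenvalue $3$, and $U=\R^8$ is the spin representation of $\Spin(7)$. Hence it is faithful with $7$ components.

It remains to show, for this $V$, that each solution $\kappa\ne0$ of \eqref{Eqn:Fierz} is a spinor. Define $Z\in\g$ by $\langle Z,x\rangle=\Tr(\kappa^Tx\kappa)$. It lies in $\fp$, since $\fk$ acts by skew maps. Put $c=3\Tr(\kappa^T\kappa)/\langle H,H\rangle>0$. Apply $A\mapsto\Tr(\kappa^TA)$ to the second factor of \eqref{Eqn:Fierz}. As $\fl=\mathfrak{spin}(7)\oplus\R H$, this gives $Z\kappa=3c\kappa$. Hence
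\[
\langle Z,Z\rangle=3c\Tr(\kappa^T\kappa)=c^2\langle H,H\rangle.
\]
The group $K$ is transitive on spheres in $\fp$, so after replacing $\kappa$ by some $k\kappa$ we have $Z=cH$. Then $H\kappa=3\kappa$, so $\kappa=\iota\xi$ with $0\ne\xi\in\End(U)$.

Now \eqref{Eqn:Fierz} says that $\xi\otimes\xi$ commutes with $\Omega=\sum y_b\otimes y_b$, where the $y_b$ here form an orthonormal basis of $\mathfrak{spin}(7)$. As $\Omega$ is symmetric, it also commutes with $\xi^T\xi\otimes\xi^T\xi$. Let $U'$ be the top eigenspace of $\xi^T\xi$. Then $\Omega$ preserves $U'\otimes U'$, the top eigenspace of the tensor square. For $u\in U'$ and $u'\perp U'$ this gives $\sum_b(y_bu\cdot u')^2=0$. So $U'$ is $\mathfrak{spin}(7)$-invariant, and $U'=U$.

Thus $\xi$ is a positive multiple of an orthogonal map $q$. Conjugation by $q$ preserves $\Omega$, so it preserves the span $\mathfrak{spin}(7)$ of the $y_b$. All automorphisms of this algebra are inner, and its centraliser in $O(8)$ is $\{\pm1\}\subset\Spin(7)$. So $q\in\Spin(7)$ and $\xi\in\Gamma$. Therefore the original $\kappa$ lies in $G\iota=\Sp$.
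\end{proof}

\end{document}
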